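\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Di}{\mathcal D}
\newcommand{\Mi}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\di}{\mathrm d}
\newcommand{\ha}{\tfrac12}
\newcommand{\toP}{\overset{\rm P}{\longrightarrow}}

\begin{document}

\title{A short proof of the invariance principle\\
for biased voter model interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
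Consider a voter model on the integers with a weak bias in favor of the 1's,
started with 0's on the far left and 1's on the far right. Sun, Swart and Yu
proved that if the kernel has mean zero and finite variance, then the
diffusively rescaled empirical measure of the 1's converges to Lebesgue measure
on a half-line whose endpoint is a drifted Brownian motion. We give a short,
self-contained proof. A change of measure removes the bias. In the unbiased
model, we split the number of inversions into two parts and control each by
Doob's inequality. The proof needs neither interface tightness nor estimates on
the dual process, and there is no separate argument for tightness in path space.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Statement of the result}

Let $a$ be a probability distribution on $\Z$, possibly asymmetric, with
$a(0)=0$. For $x\in\{0,1\}^\Z$ and $j\in\Z$, write $x^j$ for the configuration
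obtained from $x$ by flipping the type at $j$, and put
\[
c_j(x):=\sum_i a(j-i)1_{\{x(i)\neq x(j)\}}.
\]
In the \emph{biased voter model} $(X^\eps_t)_{t\geq0}$ with bias $\eps\in[0,1)$,
site $j$ flips from 0 to 1 at rate $c_j$ and from 1 to 0 at rate
$(1-\eps)c_j$. Its formal generator is therefore
\begin{equation}\label{gen}
G^\eps f(x)=\sum_j\big(1-\eps x(j)\big)c_j(x)\big\{f(x^j)-f(x)\big\}.
\end{equation}
Our standing assumptions are:
\begin{enumerate}
\item the random walk with step distribution $a$ is irreducible on $\Z$,
\item $\sum_k a(k)k=0$,
\item $\sig^2:=\sum_k a(k)k^2<\infty$.
\end{enumerate}
Let $S$ be the countable set of configurations that equal 0 at all sufficiently
negative sites and 1 at all sufficiently positive sites. Started in $S$, the
model is a continuous-time Markov chain on $S$ with the rates in \eqref{gen};
see \cite{BMSV06,SSY19}. We recheck in Lemma~\ref{L:jump} that this chain does
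not explode.

Give the space $\Mi(\R)$ of locally finite measures on $\R$ the vague topology.
With $W$ a standard Brownian motion, define for $t\geq0$
\[
\mu^\eps_t:=\sum_{i\in\Z}\eps X^\eps_{\eps^{-2}t}(i)\,\de_{\eps i},\qquad
B_t:=W_{\sig^2t}-\ha\sig^2t,\qquad
\mu_t(\di y):=1_{\{y\geq B_t\}}\,\di y.
\]
We give a new proof of the following theorem of Sun, Swart and Yu
\cite[Thm~1.1]{SSY21}.

\begin{theorem}[Invariance principle]\label{T:main}
Let $x_0\in S$, and let $X^\eps_0=x_0$ for all $\eps\in(0,1)$. Then, as
$\eps\downarrow0$, the process $(\mu^\eps_t)_{t\geq0}$ converges in law to
$(\mu_t)_{t\geq0}$ in the Skorohod space $\Di([0,\infty),\Mi(\R))$.
\end{theorem}

\subsection{Main idea of the proof}\label{S:idea}

For $x\in S$, the integer-valued function
\begin{equation}\label{balance}
u\mapsto\sum_{i<u}x(i)-\sum_{i>u}\big(1-x(i)\big)\qquad(u\in\Z+\ha)
\end{equation}
goes up by one when $u$ does, so it has a unique zero $M(x)$. This is the
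\emph{weighted midpoint} of \cite{SSY21}. Let $D(x)$ be the number of 1's to
the left of $M(x)$, which is also the number of 0's to its right. Thus $x$
differs from the step configuration $1_{\{i>M(x)\}}$ at exactly $2D(x)$ sites.
An \emph{inversion} is a pair $i<j$ with $x(i)=1$ and $x(j)=0$, and $h(x)$
denotes the number of inversions. Each misplaced 1 forms an inversion with each
misplaced 0, so
\begin{equation}\label{Dh}
D(x)^2\leq h(x).
\end{equation}
For this reason, Theorem~\ref{T:main} follows at once from the next result.

\begin{theorem}[Midpoint and inversions]\label{T:mid}
In the setting of Theorem~\ref{T:main}, as $\eps\downarrow0$, the process
$\big(\eps M(X^\eps_{\eps^{-2}t})\big)_{t\geq0}$ converges in law to $B$ in
$\Di([0,\infty),\R)$, and
\begin{equation}\label{hsmall}
\sup_{0\leq t\leq T}\eps^2h(X^\eps_{\eps^{-2}t})\toP0\qquad(T<\infty),
\end{equation}
where $\toP$ stands for convergence in probability.
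\end{theorem}

Observed at the flip times, the midpoint is a nearest-neighbor random walk with
drift close to $-\eps/2$. So we need to show that there are about $\sig^2$ flips
per unit time, and that $h=o(m)$ throughout the first $m$ flips, for $m$ of
order $\eps^{-2}$. We do this in two steps.

First, in the sequence of flips, the bias only changes the coin that decides
whether the next flip creates a 1 or a 0, and it changes it by order $\eps$.
Over $O(\eps^{-2})$ flips the likelihood ratio is bounded in $L^2$. It is
therefore enough to prove both statements for the unbiased model.

Second, in the unbiased model $2h$ has drift $\sig^2-A$, where $A$ is the total
flip rate. We write $2h=U+V$, weighting an inversion of length $k$ in $U$ by the
probability that a random walk started at $k$ gets far away before it hits the
origin. Recurrence of the walk makes the drift of $U$ at most $\de$, with $\de$
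as small as we please. The remainder $V$ counts only short inversions, so it has
bounded jumps. Doob's inequality then shows that $h$ and its martingale part are
both $o(m)$, and this also forces $A$ to average to $\sig^2$.

\subsection{Discussion and open problems}

Cox and Durrett \cite{CD95} introduced the inversion count to prove
\emph{interface tightness}, that is, positive recurrence of the unbiased model
modulo translations. Belhaouari, Mountford and Valle \cite{BMV07} reduced their
moment assumption to (iii). Sturm and Swart \cite{SS08} gave a short proof based
on the drift of $h$. Their identities are \eqref{IJ} and \eqref{Gh} below. The
unbiased analogue of Theorem~\ref{T:main} is due to Athreya and Sun \cite{AS11}.

The proof of Theorem~\ref{T:main} in \cite{SSY21} starts from the observation
that the midpoint is a time-changed random walk, and we borrow this observation.
The first assertion of Theorem~\ref{T:mid} is \cite[Thm~1.2]{SSY21}. In that
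paper the time change is controlled by renewal theory, using three results of
\cite{SSY19}: interface tightness for the biased model, continuity of its
invariant law as $\eps\downarrow0$, and an equilibrium identity. Tightness in
path space is then a further step, which relies on \cite{AS11}.

We use none of these results, and we reprove the identities that we borrow. Our
only outside inputs are Doob's maximal inequality, the Chung--Fuchs recurrence
theorem, the functional central limit theorem for coin tossing, and standard
facts about weak convergence.

Treating selection as a change of measure is an old idea; see Dawson
\cite{Daw78}. So is the transfer of estimates from symmetric to weakly
asymmetric dynamics; see Kipnis, Olla and Varadhan \cite{KOV89}. Our
Lemma~\ref{L:change} is a standard contiguity bound in the sense of Le Cam.
Formula \eqref{GI} is the infinitesimal form of the familiar two-point duality
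of the voter model. Weighted inversions also appear in \cite{SSY19}, where the
weights compensate for the bias and depend on the configuration. Ours depend
only on the length of the inversion. To our knowledge, the splitting $2h=U+V$
and the use of contiguity for this problem are new.

The change of measure has a by-product, which plays no role in the proofs of the
two theorems. Put $L(x):=\min\{i:x(i)=1\}-\ha$ and $R(x):=\max\{i:x(i)=0\}+\ha$,
so that $L\leq M\leq R$. The following was conjectured in
\cite[Sect.~1.3]{SSY21}. We deduce it from the unbiased case, which was proved
in \cite{BMSV06}.

\begin{corollary}[Left and right boundaries]\label{C:LR}
In the setting of Theorem~\ref{T:main}, assume also that
$\sum_ka(k)|k|^\gamma<\infty$ for some $\gamma>3$. Then, as $\eps\downarrow0$,
$\big(\eps L(X^\eps_{\eps^{-2}t}),\eps R(X^\eps_{\eps^{-2}t})\big)_{t\geq0}$
converges in law to $(B_t,B_t)_{t\geq0}$ in $\Di([0,\infty),\R^2)$.
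\end{corollary}

A closely related tightness result, for branching-coalescing random walks in
discrete time, is proved by a multiscale argument in \cite{SSY24} as part of
their convergence to the Brownian net.

Our method does not give interface tightness, and it says nothing about the
long-time behavior for a fixed positive bias. It also uses that the bias acts
through the same kernel as the unbiased dynamics. We leave open the case of two
different kernels, which was raised in \cite{SSY19}.

Subsection~\ref{S:mid} derives Theorem~\ref{T:mid} from two lemmas and a
proposition, which are proved in Subsections~\ref{S:jump}--\ref{S:lln}.
Theorem~\ref{T:main} is proved in Subsection~\ref{S:measure} and
Corollary~\ref{C:LR} in Subsection~\ref{S:LR}.

\section{Proofs}

\subsection{Convergence of the weighted midpoint}\label{S:mid}

Fix $x_0\in S$. We write $X$ for the process and $\P^\eps$ for its law when the
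bias is $\eps$ and $X_0=x_0$. Let $0=\tau_0<\tau_1<\cdots$ be the flip times and
let $Y_n:=X_{\tau_n}$ be the jump chain. Set
\[
A(x):=\sum_jc_j(x),\qquad
\Theta_n:=\sum_{p=0}^{n-1}\frac1{A(Y_p)},\qquad
\rho:=\frac{\eps}{2-\eps}\leq\eps.
\]

\begin{lemma}[Jump chain]\label{L:jump}
We have $1\leq A<\infty$ on $S$. Under $\P^\eps$, the process does not explode,
and the following hold.
\begin{itemize}
\item[{\rm(a)}] The chain $Y$ moves from $x$ to $x^j$ with probability
$(1+\rho)c_j(x)/A(x)$ if $x(j)=0$, and $(1-\rho)c_j(x)/A(x)$ if $x(j)=1$.
\item[{\rm(b)}] Given $Y$, the times $\tau_{n+1}-\tau_n$ are independent and
exponentially distributed with means $(1+\rho)/A(Y_n)$.
\item[{\rm(c)}] The increments $\xi_n:=M(Y_n)-M(Y_{n-1})$ are i.i.d., with
$\P^\eps[\xi_n=\pm1]=\ha(1\mp\rho)$.
\end{itemize}
\end{lemma}

\begin{lemma}[Change of measure]\label{L:change}
Every event $E$ determined by $Y_0,\ldots,Y_m$ satisfies
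\[
\P^\eps[E]\leq e^{\eps^2m/2}\,\P^0[E]^{1/2}.
\]
\end{lemma}

\begin{proposition}[Law of large numbers without bias]\label{P:lln}
As $m\to\infty$,
\[
\Lambda_m:=\frac1m\max_{0\leq n\leq m}\Big\{h(Y_n)+|\sig^2\Theta_n-n|\Big\}
\]
tends to zero in probability under $\P^0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:mid}]
Fix $T<\infty$ and let $m:=\lceil(\sig^2T+1)\eps^{-2}\rceil$. In this proof
$\toP$ refers to $\P^\eps$ as $\eps\downarrow0$. Since $\eps^2m$ stays bounded,
Lemma~\ref{L:change} and Proposition~\ref{P:lln} give $\Lambda_m\toP0$.

Given $Y$, the holding times are independent with variances at most 4, by
Lemma~\ref{L:jump}. Doob's inequality for the square of their centered partial
sums gives
\[
\P^\eps\Big[\max_{n\leq m}|\tau_n-(1+\rho)\Theta_n|\geq\eta m\Big]
\leq\frac4{\eta^2m}\qquad(\eta>0).
\]
As $\Theta_n\leq n$ and $\rho\to0$, it follows that
$\eps^2\max_{n\leq m}|\sig^2\tau_n-n|\toP0$. In particular, by the choice of $m$,
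\begin{equation}\label{enough}
\P^\eps[\tau_m>\eps^{-2}T]\longrightarrow1.
\end{equation}
Let $N_t$ be the number of flips up to time $t$, so that $X_t=Y_{N_t}$ and
$\tau_{N_t}\leq t<\tau_{N_t+1}$. For all $t<\tau_m$ we have
\[
h(X_t)\leq m\Lambda_m\qquad\text{and}\qquad
|N_t-\sig^2t|\leq1+\max_{n\leq m}|\sig^2\tau_n-n|.
\]
With \eqref{enough}, the first bound proves \eqref{hsmall}, and the second proves
\begin{equation}\label{clock}
\sup_{0\leq t\leq T}\big|\eps^2N_{\eps^{-2}t}-\sig^2t\big|\toP0.
\end{equation}

By Lemma~\ref{L:jump}(c), $M(Y_n)$ is a random walk with steps $\pm1$ of mean
$-\rho$, where $\rho/\eps\to\ha$. By the functional central limit theorem,
$\big(\eps M(Y_{\lfloor\eps^{-2}u\rfloor})\big)_{u\geq0}$ converges in law to
$(W_u-\ha u)_{u\geq0}$. Convergence in law to a continuous process is preserved
under nondecreasing random time changes that converge, locally uniformly in
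probability, to a deterministic continuous function \cite[Sect.~14]{Bil99}.
Substituting $u=\eps^2N_{\eps^{-2}t}$ and using \eqref{clock}, we conclude that
$\big(\eps M(X_{\eps^{-2}t})\big)_{t\geq0}$ converges in law to $B$.
\end{proof}

\subsection{The jump chain}\label{S:jump}

For $x\in S$ and $k\in\Z$, define
\[
I_k(x):=\big|\{i:x(i)\neq x(i+k)\}\big|,\qquad
J_k(x):=\big|\{i:x(i)=1,\ x(i+|k|)=0\}\big|.
\]
Both are even in $k$ and vanish at $k=0$. Moreover,
\[
A=\sum_ka(k)I_k\qquad\text{and}\qquad 2h=\sum_kJ_k.
\]
Telescoping gives
\begin{equation}\label{tele}
\sum_i\big(x(i+k)-x(i)\big)=k\qquad(x\in S,\ k\in\Z).
\end{equation}
So for $k>0$, among the pairs $(i,i+k)$, there are $k$ more of type 01 than of
type 10. Hence
\begin{equation}\label{IJ}
I_k=|k|+2J_k\qquad(k\in\Z).
\end{equation}
A single flip changes $I_k$ by at most two, and therefore $J_k$ by at most one.

\begin{proof}[Proof of Lemma~\ref{L:jump}]
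By \eqref{IJ}, $1\leq I_k\leq|k|+2h$ for $k\neq0$, so $1\leq A<\infty$. A flip
changes $A$ by at most two, so $\sum_n1/A(Y_n)=\infty$, which rules out
explosion. By \eqref{tele} and assumption (ii),
\[
\sum_{j:\,x(j)=1}c_j(x)-\sum_{j:\,x(j)=0}c_j(x)
=\sum_ka(k)\sum_i\big(x(i+k)-x(i)\big)=0.
\]
Each of the two sums on the left thus equals $\ha A(x)$. The total jump rate
under $\P^\eps$ is then $(1-\ha\eps)A=A/(1+\rho)$. Since
$(1-\eps)(1+\rho)=1-\rho$, this proves (a) and (b). It also shows that, whatever
the present state, the next flip is from 0 to 1 with probability $\ha(1+\rho)$.
Such a flip adds one to the function in \eqref{balance} and so lowers $M$ by
one, while the opposite flip raises $M$ by one. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:change}]
By Lemma~\ref{L:jump}(a), the law of $(Y_0,\ldots,Y_m)$ under $\P^\eps$ has
density $\prod_{n=1}^m(1-\rho\xi_n)$ with respect to its law under $\P^0$. Under
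$\P^0$ the $\xi_n$ are independent fair signs, so this density has second moment
$(1+\rho^2)^m\leq e^{\eps^2m}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Weighted inversions}\label{S:weight}

In this subsection and the next there is no bias, and we write $G:=G^0$. For
functions $\phi$ on $\Z$, define
\[
\Delta\phi(k):=\sum_la(l)\big\{\phi(k+l)+\phi(k-l)-2\phi(k)\big\}.
\]
Applied to $k\mapsto|k|$, this operator gives $2g$, where
\begin{equation}\label{g}
g(k):=\sum_la(l)\big(|l|-|k|\big)^+\geq0,\qquad
\sum_kg(k)=\sum_la(l)l^2=\sig^2.
\end{equation}
Put $h_\phi(x):=\sum_k\phi(k)J_k(x)$. For each $x\in S$ this is a finite sum.

\begin{lemma}[Generator calculation]\label{L:gen}
For every $\phi:\Z\to[0,1]$,
\begin{equation}\label{Ghphi}
Gh_\phi=h_{\Delta\phi}+\sum_kg(k)\phi(k)-\phi(0)A.
\end{equation}
In particular, taking $\phi\equiv1$,
\begin{equation}\label{Gh}
G(2h)=\sig^2-A.
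\end{equation}
\end{lemma}

\begin{proof}
Without bias, each site $j$ copies the type of $j-l$ at rate $a(l)$. So for
$k\neq0$, applying $G$ to $1_{\{x(i)\neq x(i+k)\}}$ gives
\[
\sum_la(l)\Big\{1_{\{x(i-l)\neq x(i+k)\}}+1_{\{x(i)\neq x(i+k-l)\}}
-2\cdot1_{\{x(i)\neq x(i+k)\}}\Big\}.
\]
Summing over $i$ gives $GI_k=\Delta I_k$, where $\Delta$ acts on the index $k$.
The sums converge absolutely because $A<\infty$ and $I_k\leq|k|+2h$. At $k=0$ we
have $GI_0=0$ and $\Delta I_0=2A$. Thus
\begin{equation}\label{GI}
GI_k=\Delta I_k-2A1_{\{k=0\}}\qquad(k\in\Z),
\end{equation}
which by \eqref{IJ} is the same as $GJ_k=\Delta J_k+g(k)-A1_{\{k=0\}}$. For
fixed $x$, the right-hand side is absolutely summable in $k$. Multiply by
$\phi(k)$ and sum. Tonelli's theorem, applied to
$\sum_{j,k}c_j(x)\phi(k)J_k(x^j)$, shows that $\sum_k\phi(k)GJ_k=Gh_\phi$. By the
symmetry of $\Delta$, we have $\sum_k\phi(k)\Delta J_k=h_{\Delta\phi}$. This
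proves \eqref{Ghphi}.
\end{proof}

\begin{lemma}[Long and short inversions]\label{L:split}
There are constants $\de_r\geq0$ with $\de_r\to0$ as $r\to\infty$ such that for
each integer $r\geq1$, we can write $2h=U+V$ with $U,V\geq0$ and
\[
GU\leq\de_r,\qquad |V(x^j)-V(x)|\leq2r,\qquad h\leq U+4r^2.
\]
\end{lemma}

\begin{proof}
Consider the random walk with step distribution $\ha(a(l)+a(-l))$. It is
irreducible and has mean zero, so it is recurrent by the Chung--Fuchs theorem
\cite{CF51}. Let $\phi_r(k)$ be the probability that this walk, started at $k$,
visits $\{l:|l|\geq r\}$ before it visits 0, with time zero included. Then
\[
\phi_r(0)=0,\qquad\phi_r(k)=1\quad(|k|\geq r),\qquad
\Delta\phi_r(k)\leq0\quad(k\neq0).
\]
For the last property, note that $\phi_r$ is harmonic at $0<|k|<r$ and maximal
at $|k|\geq r$. By recurrence $\phi_r\to0$ pointwise, so \eqref{g} and dominated
convergence give $\de_r:=\sum_kg(k)\phi_r(k)\to0$.

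Take $U:=h_{\phi_r}$ and $V:=h_{1-\phi_r}$. Since $J_0=0$, we have
$h_{\Delta\phi_r}\leq0$, and \eqref{Ghphi} gives $GU\leq\de_r$. The function $V$
is a sum of fewer than $2r$ of the $J_k$, with weights in $[0,1]$, so a flip
changes it by at most $2r$.

Finally, every inversion contains a 1 to the left of $M$ or a 0 to the right of
$M$, and each of these $2D$ sites lies in at most one inversion of a given
length. Hence $J_k\leq2D\leq2\sqrt h$ by \eqref{Dh}. It follows that
$V\leq4r\sqrt h\leq h+4r^2$, that is, $h\leq U+4r^2$.
\end{proof}

\subsection{The law of large numbers}\label{S:lln}

\begin{proof}[Proof of Proposition~\ref{P:lln}]
We work under $\P^0$. Fix $r$ and take $U,V$ from Lemma~\ref{L:split}. For
$F\in\{h,U,V\}$, the conditional mean of $F(Y_{n+1})-F(Y_n)$ given
$Y_0,\ldots,Y_n$ is $GF(Y_n)/A(Y_n)$. For $F=h$ this is at most $\ha\sig^2$, by
\eqref{Gh} and $A\geq1$. So $h(Y_n)$ is integrable, and hence so are $U(Y_n)$
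and $V(Y_n)$. Therefore
\[
K^F_n:=F(Y_n)-F(x_0)-\sum_{p=0}^{n-1}\frac{GF(Y_p)}{A(Y_p)}\qquad(F=U,V)
\]
are martingales. By \eqref{Gh}, their sum is
\begin{equation}\label{sum}
K^U_n+K^V_n=2h(Y_n)-2h(x_0)-(\sig^2\Theta_n-n).
\end{equation}

Since $GU/A\leq\de_r$, the martingale $Q_n:=K^U_n+U(x_0)+\de_rm$ satisfies
$Q_n\geq U(Y_n)\geq0$ for $n\leq m$. The increments of $K^V$ have variance at
most $4r^2$. Put $Q^*:=\max_{n\leq m}Q_n$ and $K^*:=\max_{n\leq m}|K^V_n|$.
Doob's inequality, applied to $Q$ and to $(K^V)^2$, gives for every $\eta>0$
\begin{equation}\label{doob}
\P^0[Q^*\geq\eta m]\leq\frac{U(x_0)+\de_rm}{\eta m},\qquad
\P^0[K^*\geq\eta m]\leq\frac{4r^2}{\eta^2m}.
\end{equation}

For all $0\leq n\leq m$, we have
\[
0\leq h(Y_n)\leq Q^*+4r^2\qquad\text{and}\qquad|K^U_n|=|Q_n-Q_0|\leq Q^*.
\]
By \eqref{sum}, then, $|\sig^2\Theta_n-n|\leq2(Q^*+4r^2)+Q^*+K^*$. Altogether,
\[
m\Lambda_m\leq4Q^*+K^*+12r^2.
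\]
Now \eqref{doob} gives
$\limsup_{m\to\infty}\P^0[\Lambda_m\geq6\eta]\leq\de_r/\eta$. The left-hand side
does not depend on $r$, and letting $r\to\infty$ completes the proof.
\end{proof}

\subsection{Convergence of the measure-valued process}\label{S:measure}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Put $b^\eps_t:=\eps M(X^\eps_{\eps^{-2}t})$ and
$\nu^\eps_t(\di y):=1_{\{y\geq b^\eps_t\}}\di y$. The map
$b\mapsto1_{\{y\geq b\}}\di y$ from $\R$ to $\Mi(\R)$ is continuous. So by
Theorem~\ref{T:mid}, $\nu^\eps$ converges in law to $\mu$ in
$\Di([0,\infty),\Mi(\R))$.

Let $f$ be continuous with compact support. Since $x\in S$ differs from
$1_{\{i>M(x)\}}$ at $2D(x)\leq2\sqrt{h(x)}$ sites,
\[
\Big|\int f\,\di\mu^\eps_t-\int f\,\di\nu^\eps_t\Big|
\leq2\|f\|_\infty\,\eps\sqrt{h(X^\eps_{\eps^{-2}t})}
+\sum_i\int_{\eps(i-\frac12)}^{\eps(i+\frac12)}|f(\eps i)-f(y)|\,\di y.
\]
The last sum does not depend on $t$ and tends to zero. By \eqref{hsmall}, the
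first term tends to zero in probability, uniformly in $t\leq T$. The vague
topology is generated by a metric of the form
\[
d(\mu,\nu)=\sum_{l\geq1}2^{-l}
\Big(1\wedge\Big|\int f_l\,\di\mu-\int f_l\,\di\nu\Big|\Big),
\]
with each $f_l$ continuous and compactly supported. Hence
$\sup_{t\leq T}d(\mu^\eps_t,\nu^\eps_t)\toP0$ for all $T<\infty$. The Skorohod
distance between $\mu^\eps$ and $\nu^\eps$ therefore tends to zero in
probability, and the two processes have the same limit in law.
\end{proof}

\subsection{The left and right boundaries}\label{S:LR}

Only here do we use an earlier limit theorem for the voter model, namely
\cite[Thm~1.1]{BMSV06}. It states that under the assumptions of
Corollary~\ref{C:LR}, if the unbiased model starts from a step configuration
$1_{\{i>u\}}$, then each of $\big(\eps L(X^0_{\eps^{-2}t})\big)_{t\geq0}$ and
$\big(\eps R(X^0_{\eps^{-2}t})\big)_{t\geq0}$ converges in law to
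$(W_{\sig^2t})_{t\geq0}$ in $\Di([0,\infty),\R)$.

\begin{proof}[Proof of Corollary~\ref{C:LR}]
Use the standard monotone coupling to construct unbiased models
$X^-\leq X\leq X^+$ started from $1_{\{i>R(x_0)\}}$, $x_0$ and
$1_{\{i>L(x_0)\}}$. Then
\[
L(X^+_t)\leq L(X_t)\leq R(X_t)\leq R(X^-_t).
\]
After rescaling, any joint subsequential limit of the two outer processes is an
ordered pair of Brownian motions with the same law, so its two components
coincide. With $w:=R-L$, it follows that $\eps\sup_{t\leq T'}w(X_{\eps^{-2}t})$
tends to zero in $\P^0$-probability for every $T'<\infty$.

Fix $T$ and take $m$ as in the proof of Theorem~\ref{T:mid}. Since
$\E^0[\tau_m]\leq m$, the variables $\eps^2\tau_m$ are tight under $\P^0$. Hence
$\eps\max_{n\leq m}w(Y_n)$ tends to zero in $\P^0$-probability, and by
Lemma~\ref{L:change} also in $\P^\eps$-probability. By \eqref{enough},
$\eps\sup_{t\leq T}w(X^\eps_{\eps^{-2}t})\toP0$. Since $L\leq M\leq R$, the claim
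follows from Theorem~\ref{T:mid}.
\end{proof}

\begin{thebibliography}{BMSV06}

\bibitem[AS11]{AS11}
S.R.~Athreya and R.~Sun.
One-dimensional voter model interface revisited.
\emph{Electron.\ Commun.\ Probab.} 16 (2011), 792--800.

\bibitem[Bil99]{Bil99}
P.~Billingsley.
\emph{Convergence of Probability Measures}, 2nd ed.
Wiley, New York, 1999.

\bibitem[BMSV06]{BMSV06}
S.~Belhaouari, T.~Mountford, R.~Sun and G.~Valle.
Convergence results and sharp estimates for the voter model interfaces.
\emph{Electron.\ J.\ Probab.} 11 (2006), 768--801.

\bibitem[BMV07]{BMV07}
S.~Belhaouari, T.~Mountford and G.~Valle.
Tightness for the interfaces of one-dimensional voter models.
\emph{Proc.\ Lond.\ Math.\ Soc.} (3) 94 (2007), 421--442.

\bibitem[CD95]{CD95}
J.T.~Cox and R.~Durrett.
Hybrid zones and voter model interfaces.
\emph{Bernoulli} 1 (1995), 343--370.

\bibitem[CF51]{CF51}
K.L.~Chung and W.H.J.~Fuchs.
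On the distribution of values of sums of random variables.
\emph{Mem.\ Amer.\ Math.\ Soc.} 6 (1951).

\bibitem[Daw78]{Daw78}
D.A.~Dawson.
Geostochastic calculus.
\emph{Canad.\ J.\ Statist.} 6 (1978), 143--168.

\bibitem[KOV89]{KOV89}
C.~Kipnis, S.~Olla and S.R.S.~Varadhan.
Hydrodynamics and large deviation for simple exclusion processes.
\emph{Comm.\ Pure Appl.\ Math.} 42 (1989), 115--137.

\bibitem[SS08]{SS08}
A.~Sturm and J.M.~Swart.
Tightness of voter model interfaces.
\emph{Electron.\ Commun.\ Probab.} 13 (2008), 165--174.

\bibitem[SSY19]{SSY19}
R.~Sun, J.M.~Swart and J.~Yu.
Equilibrium interfaces of biased voter models.
\emph{Ann.\ Appl.\ Probab.} 29 (2019), 2556--2593.

\bibitem[SSY21]{SSY21}
R.~Sun, J.M.~Swart and J.~Yu.
An invariance principle for biased voter model interfaces.
\emph{Bernoulli} 27 (2021), 615--636. arXiv:1908.02944.

\bibitem[SSY24]{SSY24}
R.~Sun, J.M.~Swart and J.~Yu.
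Universality of the Brownian net.
arXiv:2401.09370.

\end{thebibliography}

\end{document}
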